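\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{$C^*$-stable branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated $C^*$-stable group need not be virtually free. There are continuum many amenable examples, and each of them contains every finitely generated virtually abelian group.
\end{abstract}
\maketitle

\section{Introduction}
$C^*$-stability \cite{ESS} is the property of a countable group $G$ that its approximate unitary representations, in arbitrary $C^*$-algebras, are close to genuine ones.
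An \emph{asymptotic homomorphism} of $G$ is a sequence of maps $\varphi_j:G\to U(B_j)$, where the $B_j$ are unital $C^*$-algebras, such that
\[\lim_{j\to\infty}\|\varphi_j(gh)-\varphi_j(g)\varphi_j(h)\|=0,\qquad g,h\in G.\]
The group $G$ is \emph{$C^*$-stable} if for each such sequence there are homomorphisms $\pi_j:G\to U(B_j)$ with $\|\varphi_j(g)-\pi_j(g)\|\to0$ for all $g\in G$. Equivalently, the full group $C^*$-algebra $C^*(G)$ is weakly semiprojective. If only matrix algebras $B_j$ are allowed, one obtains the weaker notion of \emph{matricial stability}.

Finite groups and free groups are $C^*$-stable. Eilers, Shulman and S\o rensen \cite{ESS} proved that the same is true for all finitely generated virtually free groups. Beyond this class the results on $C^*$-stability have been negative. Voiculescu \cite{Voiculescu} showed that $\Z^2$ is not even matricially stable, and Kazhdan \cite{Kazhdan} gave similar examples for surface groups. By a theorem of Dadarlat \cite{Dadarlat}, a linear or amenable group with $H^{2k}(G,\mathbb{Q})\neq0$ for some $k\geq1$ is never matricially stable. Some wallpaper groups are matricially stable, but a finitely generated virtually abelian group is $C^*$-stable only if it is virtually cyclic \cite{ESS}. Weaker forms of stability, which hold more widely, are studied in \cite{FW}.

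Is every finitely generated $C^*$-stable group virtually free? To our knowledge this has been the case for all examples found so far. We show that the answer is negative.

\begin{theorem}\label{thm:a}
There are continuum many pairwise non-isomorphic amenable $C^*$-stable groups, each generated by five involutions and each containing every finitely generated virtually abelian group. In particular, none of them is virtually free.
\end{theorem}

The groups are explicit. They act on rooted trees and decompose as iterated wreath products
\[G=K_0,\qquad K_{n-1}=K_n\wr\Alt(X_n),\quad n\geq 1,\]
like the branch groups of Neumann \cite{Neumann} and Segal \cite{Segal}. We choose the generators so that, after conjugation by a unitary of $C^*(G)$, they are close in norm to their images in a finite retract of $G$.

One step resembles the argument by which Dadarlat and Weld \cite{DW} proved that the trivial representation of a Bieberbach group with trivial center is shielded, in the sense of \cite{DP}. They sort representations by the characters of an abelian normal subgroup. The hypothesis on the center controls the fixed characters. Over every other character the representations are induced, and a coset representative moves one summand off itself, which keeps them away from the scalars. We arrange a similar dichotomy in the base of a wreath product, and then use the coset representatives to build the conjugating unitary. The main point is a norm estimate that holds in all representations at once (Lemma~\ref{lem:shift}). It draws on the approximate eigenvectors for the shift on the CAR algebra used in \cite{BKRS}. The strategy of spreading a perturbation along a long orbit goes back to Berg \cite{Berg} and to Herman and Ocneanu \cite{HO}.

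Although $\Z$ is $C^*$-stable and $\Z\times\Z$ is not, our groups behave like finite groups under direct products.

\begin{theorem}\label{thm:char}
Let $G$ be one of the groups constructed in Section~\ref{sec:3}. For a countable group $H$ the following are equivalent.
\begin{itemize}
\item[(i)] $H$ is $C^*$-stable.
\item[(ii)] $G\times H$ is $C^*$-stable.
\item[(iii)] $G'\times H$ is $C^*$-stable for every subgroup $G'$ of finite index in $G$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be as in Theorem~\ref{thm:char}.
\begin{itemize}
\item[(a)] For all $k,r\geq1$ the product of $G^k$ with the free group $F_r$ is $C^*$-stable.
\item[(b)] $C^*(G)$ is weakly semiprojective but not semiprojective.
\item[(c)] For all but countably many choices of $G$, the word problem of $G$ is unsolvable.
\end{itemize}
\end{corollary}

The most familiar amenable limit of virtually free groups would not serve our purpose: we show in Proposition~\ref{prop:lamp} that the lamplighter group $\Z/2\wr\Z$ is not $C^*$-stable.

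\section{Wreath products with dihedral lamps}\label{sec:2}
This section contains the analytic part of the construction. If $L$ is a subgroup of $K$, we regard $C^*(L)$ as a subalgebra of $C^*(K)$.

Let $D$ be the dihedral group of order $8$. It is generated by involutions $g,h$ such that $z=(gh)^2$ generates the center. Let $\alpha$ be the shift automorphism of $C^*(\bigoplus_\Z D)$. For $x\in C^*(D)$ we write $x_j$ for the copy of $x$ in the $j$-th factor, so that $\alpha(x_j)=x_{j+1}$.

We want to write $z_0$ approximately as $\alpha(v)v^*$ for a unitary $v$. This cannot be done inside the algebra of the abelian normal subgroup $N=\bigoplus_\Z\langle z\rangle$. Indeed, the character $\chi$ of $N$ with $\chi(z_j)=-1$ for all $j$ is fixed by the shift, and so $\chi(\alpha(v)v^*)=1$. However, no nontrivial character of $N$ extends to a character of $\bigoplus_\Z D$. The irreducible representation of $D$ in which $z=-1$ is induced from $\langle z,h\rangle$, and the coset representative $g$ exchanges its two summands. This removes the obstruction.

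\begin{lemma}\label{lem:shift}
For every integer $m\geq8$ there is a unitary $v\in C^*(\bigoplus_{|j|\leq m}D)$ such that
\[\|\alpha(v)-z_0v\|\leq 32/\sqrt m .\]
\end{lemma}

\begin{proof}
In $C^*(D)$ set
\[P=(1-z)/2,\qquad A=gP,\qquad A'=hP,\qquad Z=1-P+iAA'.\]
Then $P$ is a central projection, $A$ and $A'$ are anticommuting self-adjoint elements with square $P$, and $Z$ is a self-adjoint unitary that anticommutes with both. Let $I=\{-m,\dots,m+1\}$. For $j\in I$ consider the Jordan--Wigner elements
\[\gamma_j=Z_{-m}\cdots Z_{j-1}A_j,\qquad \gamma'_j=Z_{-m}\cdots Z_{j-1}A'_j .\]
They are self-adjoint, $\gamma_j^2=\gamma_j'^2=P_j$, and any two distinct members of this family anticommute. For $|j|\leq m$ we have $\alpha(\gamma_j)=Z_{-m}\gamma_{j+1}$ and $\alpha(\gamma'_j)=Z_{-m}\gamma'_{j+1}$. Since $Z_{-m}$ commutes with $\gamma_{j+1}$, it follows that
\begin{equation}\label{eq:shift}
\alpha(\gamma_j\gamma'_k)=\gamma_{j+1}\gamma'_{k+1},\qquad |j|,|k|\leq m.
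\end{equation}
Define central involutions $\sigma_j\in N$, $j\in\Z$, by $\sigma_0=1$ and $\sigma_{j+1}=\sigma_jz_j$. Then
\begin{equation}\label{eq:sigma}
\alpha(\sigma_j)=z_0\sigma_{j+1},
\end{equation}
because the two sides agree for $j=0$ and obey the same recursion. For $\xi,\eta\in\R^I$ put
\[F(\xi,\eta)=\Big(\sum_j\xi_j\sigma_j\gamma_j\Big)\Big(\sum_k\eta_k\gamma'_k\Big),\qquad R(\xi)=\sum_j\xi_j^2P_j .\]
The elements $R(\xi)$ are central, and the anticommutation relations give
\begin{equation}\label{eq:F}
F(\xi,\eta)^*=-F(\xi,\eta),\qquad F(\xi,\eta)^*F(\xi,\eta)=R(\xi)R(\eta).
\end{equation}

Let $\delta=\sqrt{2/m}\leq1/2$. Let $w\in\R^I$ be given by $w_j=(1+\delta)^{-|j|}$ for $|j|\leq m$ and $w_{m+1}=0$. Let $w'$ be its translate: $w'_{-m}=0$ and $w'_j=w_{j-1}$ for $j>-m$. Set
\[T=\delta+F(w,w),\qquad T'=\delta+z_0F(w',w').\]
By \eqref{eq:F}, $T^*T=TT^*=\delta^2+R(w)^2$ is central and invertible. Hence $v=T|T|^{-1}$ is a unitary in $C^*(\bigoplus_{|j|\leq m}D)$. By \eqref{eq:shift} and \eqref{eq:sigma} we have $\alpha(T)=T'$, and so $\alpha(v)=T'|T'|^{-1}$.

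It suffices to prove the estimate in each irreducible representation of the finite group $\bigoplus_ID$. Fix one, and compute all norms in it. Central elements are now scalars. Thus $|\xi|=R(\xi)^{1/2}$ is a seminorm on $\R^I$, dominated by the Euclidean norm, and $\|F(\xi,\eta)\|=|\xi||\eta|$. Write
\[r=|w|^2,\qquad \rho=\|T\|=(\delta^2+r^2)^{1/2}\geq(\delta+r)/\sqrt2 .\]
For $-m<j\leq m$ we have $|w'_j-w_j|\leq\delta w_j$. At the two endpoints of $I$ we have $|w'_j-w_j|=(1+\delta)^{-m}$. Since $(1+\delta)^m\geq\binom m2\delta^2=m-1$, we get $\sqrt2(1+\delta)^{-m}\leq2/m\leq\delta^{3/2}$. Therefore $|w'-w|\leq\delta(\sqrt r+\sqrt\delta)$, and by bilinearity
\begin{align*}
\|F(w',w')-F(w,w)\|&\leq|w'-w|\,\big(2|w|+|w'-w|\big)\\
&\leq3\delta(\sqrt r+\sqrt\delta)^2\leq6\delta(r+\delta)\leq9\delta\rho .
\end{align*}
If $z_0=-1$, then $P_0=1$ and $\rho\geq r\geq w_0^2=1$. Hence $\|(1-z_0)\delta\|\leq2\delta\rho$ for either value of $z_0$. Adding the two estimates gives $\|T'-z_0T\|\leq11\delta\rho$. Finally,
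\[\|\alpha(v)-z_0v\|=\Big\|\frac{T'}{\|T'\|}-\frac{z_0T}{\rho}\Big\|\leq\frac{2\|T'-z_0T\|}{\rho}\leq22\delta\leq\frac{32}{\sqrt m}.\qedhere\]
\end{proof}

We now place this estimate in a wreath product $K\wr\Alt(X)=K^X\rtimes\Alt(X)$ with $X$ finite. For $k\in C^*(K)$ and $x\in X$, let $k(x)$ be the copy of $k$ in the coordinate $x$. Permutations are composed from right to left, and $\pi k(x)\pi^{-1}=k(\pi x)$.

Fix $m\geq8$ and let $\ell=2m+4$. The set $X=X(m)$ consists of the points $p^i_j$ and $q^i_j$, where $1\leq i\leq5$ and $j\in\Z/\ell$, together with two more points $o,o'$. Thus $|X|=20m+42$. Consider the even involutions
\[a=\prod_{i,j}(q^i_{j-1}\ \,p^i_j),\qquad b=\prod_{i,j}(p^i_j\ \,q^i_j).\]
Their transpositions are the edges of five cycles of length $2\ell$, and $ab$ maps $p^i_j$ to $p^i_{j+1}$.

Let $y_i=p^i_{m+2}$ and $Y=\{y_1,\dots,y_5,o,o'\}$. Choose double transpositions $c_1,c_2,c_3$ that generate $\Alt(Y)$ and satisfy
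\begin{equation}\label{eq:c}
c_1c_2c_3=(o\ y_5\ y_4\ y_3\ y_2\ y_1\ o').
\end{equation}
To do so, relabel $(12)(34)$, $(23)(45)$ and $(56)(17)$. Their product is a $7$-cycle, so they generate a primitive group. The square of the product of the first and the third is a $3$-cycle, so this group is $\Alt(7)$ by Jordan's theorem \cite[Thm.~3.3A]{DM}.

Given involutions $k_1,\dots,k_5$ in a group $K$, we twist one $a$-edge in each of the five cycles:
\begin{equation}\label{eq:twist}
t=\prod_{i=1}^5k_i(p^i_0)\,k_i(q^i_{-1}),\qquad \widehat a=ta .
\end{equation}
Note that $t$ commutes with $a$, and that $\widehat a=faf^{-1}$ for $f=\prod_ik_i(p^i_0)$.

Call an involution of $K$ \emph{dihedral} if it generates the center of a subgroup of $K$ isomorphic to $D$.

\begin{proposition}\label{prop:untwist}
If $k_1,\dots,k_5$ are dihedral involutions of $K$, then there is a unitary $u\in C^*(K^X)$ which commutes with $b,c_1,c_2,c_3$ and satisfies
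\[\|uau^*-\widehat a\|\leq320/\sqrt m .\]
\end{proposition}

\begin{proof}
Fix $i$ and an embedding $D\to K$ that maps $z$ to $k_i$. Use it to embed $\bigoplus_{|j|\leq m+1}D$ in $K^X$, sending the $j$-th factor to the coordinate $p^i_j$. These $2m+3$ coordinates are distinct and lie outside $Y$. Let $v_i$ be the image of the unitary $v$ from Lemma~\ref{lem:shift}, and put
\[u_i=v_i\cdot bv_ib .\]
The two factors have disjoint supports, so $u_i$ commutes with $b$. It commutes with $\Alt(Y)$ because its support misses $Y$.

Conjugation by $ab$ takes $v_i$ to the image of $\alpha(v)$, and conjugation by $ba$ takes it to the image of $\alpha^{-1}(v)$. Moreover $\|\alpha^{-1}(v)-z_{-1}v\|=\|\alpha(v)-z_0v\|$. Thus, up to errors of at most $32/\sqrt m$,
\[ab\,v_i\,ba\approx k_i(p^i_0)\,v_i,\qquad av_ia=b(ba\,v_i\,ab)b\approx k_i(q^i_{-1})\,bv_ib .\]
It follows that $\|au_ia-k_i(p^i_0)k_i(q^i_{-1})u_i\|\leq64/\sqrt m$. Let $u=u_1\cdots u_5$. The five cycles are disjoint, so $\|aua-tu\|\leq320/\sqrt m$. Since $t^2=1$,
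\[\|\widehat au-ua\|=\|t\,aua-u\|=\|aua-tu\|\leq320/\sqrt m.\qedhere\]
\end{proof}

The twist is thus almost invisible in the $C^*$-algebra. In the group, on the other hand, it is enough to recover the base.

\begin{lemma}\label{lem:gen}
Suppose that $K$ is generated by involutions $k_1,\dots,k_5$. Then the subgroup $\Gamma=\langle\widehat a,b,c_1,c_2,c_3\rangle$ of $K\wr\Alt(X)$ is perfect and contains $\Alt(X)$ and $[K,K]^X$.
\end{lemma}

\begin{proof}
For $x\neq o,o'$ let $\tau_x=(o\ o'\ x)$. Then $\tau_{y_i}\in\Alt(Y)\subset\Gamma$. We have $b\tau_xb=\tau_{bx}$, and $\widehat a\tau_x\widehat a=\tau_{ax}$ unless $x$ lies on a twisted edge. Each cycle stays connected when its twisted edge is removed. Hence $\Gamma$ contains every $\tau_x$, and these generate $\Alt(X)$. In particular $t=\widehat aa\in\Gamma$.

For $p=p^i_0$ one computes $t\tau_pt^{-1}\tau_p^{-1}=k_i(p)k_i(o)$. Conjugating by $\Alt(X)$, we find that $k_i(x)k_i(x')\in[\Gamma,\Gamma]$ for all $x\neq x'$. Therefore $t\in[\Gamma,\Gamma]$. Since $\Gamma$ is generated by $t$ and the perfect group $\Alt(X)$, it is perfect. Taking products, we also get $k(x)k(x')\in\Gamma$ for all $k\in K$. For distinct $x,x',x''$, the commutator of $k(x)k(x')$ and $k'(x)k'(x'')$ is $[k,k'](x)$. Thus $[K,K]^X\subset\Gamma$.
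\end{proof}

\section{Branch groups close to their finite retracts}\label{sec:3}
Fix a strictly increasing sequence of integers $(m_n)_{n\geq1}$ such that
\begin{equation}\label{eq:growth}
m_1\geq8,\qquad \lim_{n\to\infty}m_n/4^n=\infty .
\end{equation}
For instance, $m_n=10^n$ will do. Let $X_n=X(m_n)$. For $n\geq0$ let $T_n$ be the rooted tree of finite words $x_{n+1}x_{n+2}\cdots x_r$ with $x_k\in X_k$. Then $\Aut(T_{n-1})=\Aut(T_n)\wr\Sym(X_n)$. Define $s_{n,1},\dots,s_{n,5}\in\Aut(T_n)$, for all $n\geq 0$ simultaneously, by
\begin{equation}\label{eq:rec}
(s_{n-1,1},\dots,s_{n-1,5})=(\widehat a,\,b,\,c_1,\,c_2,\,c_3),\qquad n\geq1,
\end{equation}
where the right side is formed on $X_n$, with $k_i=s_{n,i}$ in \eqref{eq:twist}. This recursion determines the action on all words, by induction on their length. Since $\widehat a^{\,2}=t^2$, the same induction shows that each $s_{n,i}$ is an involution. We set
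\[K_n=\langle s_{n,1},\dots,s_{n,5}\rangle,\qquad G=K_0 .\]

By Lemma~\ref{lem:gen} every $K_n$ is perfect. A second application of that lemma then gives
\begin{equation}\label{eq:wreath}
K_{n-1}=K_n\wr\Alt(X_n),\qquad n\geq1 .
\end{equation}
Let $V_n=X_1\times\dots\times X_n$. Iterating \eqref{eq:wreath} we obtain
\[G=K_n^{V_n}\rtimes W_n,\qquad\text{where } W_0=\{1\},\quad W_{n+1}=\Alt(X_{n+1})^{V_n}\rtimes W_n .\]
The finite subgroup $W_n$ of $G$ acts on $K_n^{V_n}$ by permuting the coordinates transitively. We denote by $\kappa_n:G\to W_n$ the retraction with kernel $K_n^{V_n}$. In particular, $G$ is infinite.

\begin{lemma}\label{lem:dihedral}
Each $s_{n,i}$ is a dihedral involution of $K_n$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Alt(X)$ be an involution with at least two fixed points. Write it as a product of disjoint double transpositions $(x_1\,x_2)(x_3\,x_4)$. Let $g$ be the product of the corresponding permutations $(x_1\,x_3)(x_2\,x_4)$, and $h$ the product of the transpositions $(x_1\,x_2)$. If $h$ is odd, multiply it by a transposition of two fixed points of $\sigma$. Then $g,h$ are involutions in $\Alt(X)$ and $(gh)^2=\sigma$, so $\sigma$ is dihedral. This applies to $a,b,c_1,c_2,c_3$ in $\Alt(X_{n+1})\subset K_n$. By \eqref{eq:wreath}, the element $s_{n,1}=faf^{-1}$ is conjugate to $a$ in $K_n$.
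\end{proof}

The following approximation property is what makes $G$ stable.

\begin{theorem}\label{thm:b}
There are unitaries $U_n\in C^*(K_n^{V_n})\subset C^*(G)$ such that
\[\lim_{n\to\infty}\|U_n\,\kappa_{n+1}(g)\,U_n^*-g\|=0\qquad\text{for all }g\in G .\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dihedral} we may apply Proposition~\ref{prop:untwist} with $K=K_{n+1}$ and $X=X_{n+1}$. It gives a unitary $u\in C^*(K_n)$ which commutes with $s_{n,2},\dots,s_{n,5}$ and satisfies $\|uau^*-s_{n,1}\|\leq320/\sqrt{m_{n+1}}$. Put
\[U_n=\prod_{\nu\in V_n}u(\nu).\]
All the factors are copies of the same unitary, so $U_n$ commutes with $W_n$.

Let $s$ be one of the five generators of $G$, and write
\[s=\prod_{\nu\in V_n}s_\nu(\nu)\cdot\kappa_n(s),\qquad s_\nu\in K_n .\]
Induction on $n$, using \eqref{eq:twist} and \eqref{eq:rec}, shows that every $s_\nu$ is $1$ or one of the $s_{n,i}$, and that $s_\nu=s_{n,1}$ for at most $2^n$ vertices $\nu$. Let $\bar s_\nu$ be the image of $s_\nu$ in $\Alt(X_{n+1})\subset K_n$. Then $\bar s_\nu=a$ if $s_\nu=s_{n,1}$, and $\bar s_\nu=s_\nu$ otherwise. We have
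\[U_n\,\kappa_{n+1}(s)\,U_n^*=\prod_{\nu\in V_n}(u\bar s_\nu u^*)(\nu)\cdot\kappa_n(s).\]
Here $u\bar s_\nu u^*=s_\nu$ unless $s_\nu=s_{n,1}$. Consequently
\[\|U_n\,\kappa_{n+1}(s)\,U_n^*-s\|\leq\frac{320\cdot2^n}{\sqrt{m_{n+1}}},\]
which tends to $0$ by \eqref{eq:growth}. The maps $g\mapsto U_n\kappa_{n+1}(g)U_n^*$ are homomorphisms into a unitary group, so the convergence extends from the generators to all of $G$.
\end{proof}

\begin{proposition}\label{prop:alg}
The group $G$ has the following properties.
\begin{itemize}
\item[(a)] It is amenable.
\item[(b)] It contains every finitely generated virtually abelian group.
\item[(c)] Every nontrivial normal subgroup contains $K_n^{V_n}$ for some $n$.
\item[(d)] Its isomorphism class determines the sequence $(m_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\lambda$ be the left regular representation, and let $\zeta_n\in\ell^2(G)$ be the normalized indicator function of $W_{n+1}$. The unit vector $\lambda(U_n)\zeta_n$ is fixed by $\lambda(U_n\kappa_{n+1}(g)U_n^*)$ for every $g$. By Theorem~\ref{thm:b} these vectors are almost invariant under $\lambda(G)$, so $G$ is amenable.

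(b) We first show that $g_n=s_{n,1}\cdots s_{n,5}$ has infinite order. Write $g_{n-1}=t\pi$ with $\pi=abc_1c_2c_3$. By \eqref{eq:c}, the $\pi$-orbit of $o$ runs through all the points $p^5_j$, then all the $p^4_j$, and so on down to the $p^1_j$, and then returns to $o$ by way of $o'$. Its length is $d=5\ell+2$, where $\ell=2m_n+4$. The element $g_{n-1}^d$ fixes $o$, and its coordinate at $o$ is
\[t_o\,t_{\pi^{-1}o}\cdots t_{\pi^{-(d-1)}o}=s_{n,1}s_{n,2}\cdots s_{n,5}=g_n ,\]
where $t_x$ denotes the coordinate of $t$ at $x$. If $g_{n-1}$ had finite order $e$, then $d$ would divide $e$ and $g_n^{e/d}=1$. The orders of $g_{n-1},g_n,g_{n+1},\dots$ would then decrease forever, which is absurd. Hence $\Z\wr\Alt(X_n)$ embeds in $K_{n-1}$, and so in $G$, for every $n$.

Now let $L$ be finitely generated and virtually abelian. After replacing $L$ by $L\times\Z$, we may assume that it is an extension of $\Z^k$, $k\geq1$, by a finite group $Q$. By the Kaloujnine--Krasner theorem \cite[Thm.~2.6A]{DM}, $L$ embeds in $\Z^k\wr Q=\Z^{\Omega}\rtimes Q$, where $\Omega$ consists of $k$ free $Q$-orbits. Adding two points to $\Omega$, we can make $Q$ act by even permutations. Thus $L$ embeds in $\Z\wr\Alt(X_n)$ for large $n$.

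(c) Let $M$ be a normal subgroup, and suppose that $g\in M$ moves $\nu\in V_n$. For $k,k'\in K_n$, the element $k(\nu)\,g\,k(\nu)^{-1}g^{-1}$ of $M$ has the form $k(\nu)k''(g\nu)$. Its commutator with $k'(\nu)$ is $[k,k'](\nu)$. Since $K_n$ is perfect and $G$ is transitive on $V_n$, we get $K_n^{V_n}\subset M$.

(d) By (c), every finite quotient of $G$ is a quotient of some $W_n$. So the composition factors of the finite quotients of $G$ are exactly the groups $\Alt(20m_n+42)$, $n\geq1$.
\end{proof}

\section{$C^*$-stable groups}\label{sec:4}
We use the standard fact that finite groups are $C^*$-stable, which follows from the semiprojectivity of finite dimensional $C^*$-algebras \cite{Loring}. The next two lemmas are routine, and we include the proofs.

\begin{lemma}\label{lem:product}
If $W$ is finite and $H$ is $C^*$-stable, then $W\times H$ is $C^*$-stable.
\end{lemma}

\begin{proof}
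Let $\varphi_j:W\times H\to U(B_j)$ be an asymptotic homomorphism. Choose homomorphisms $\rho_j:W\to U(B_j)$ with $\|\rho_j(w)-\varphi_j(w,1)\|\to0$. Averaging over conjugation by $\rho_j(W)$ defines a map $E_j$ from $B_j$ onto the commutant $C_j$ of $\rho_j(W)$ in $B_j$. For each $h\in H$ we have $\|E_j(\varphi_j(1,h))-\varphi_j(1,h)\|\to0$. Let $\varphi'_j(h)\in U(C_j)$ be the unitary part of $E_j(\varphi_j(1,h))$ if this element is invertible, and $1$ otherwise. Then $\|\varphi'_j(h)-\varphi_j(1,h)\|\to0$, so $(\varphi'_j)$ is an asymptotic homomorphism of $H$. Choose homomorphisms $\theta_j:H\to U(C_j)$ that approximate it. The homomorphisms $(w,h)\mapsto\rho_j(w)\theta_j(h)$ approximate $(\varphi_j)$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $L$ be a countable group. Suppose that there are $C^*$-stable groups $L_n$ and homomorphisms $\beta_n:L\to L_n$ and $\psi_n:L_n\to U(C^*(L))$ such that $\|\psi_n(\beta_n(g))-g\|\to0$ for all $g\in L$. Then $L$ is $C^*$-stable.
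\end{lemma}

\begin{proof}
An asymptotic homomorphism $\varphi_j:L\to U(B_j)$ induces a unital $*$-homomorphism $\Phi:C^*(L)\to\prod_jB_j/\bigoplus_jB_j$. Unitaries of this quotient lift to sequences of unitaries. Hence $\Phi\circ\psi_n$ is induced by an asymptotic homomorphism of $L_n$, and therefore by homomorphisms $\rho_{n,j}:L_n\to U(B_j)$. For $g\in L$,
\[\limsup_{j\to\infty}\|\rho_{n,j}(\beta_n(g))-\varphi_j(g)\|=\|\Phi(\psi_n(\beta_n(g))-g)\|\leq\|\psi_n(\beta_n(g))-g\| .\]
Since $L$ is countable, the homomorphisms $\rho_{n(j),j}\circ\beta_{n(j)}$ approximate $(\varphi_j)$ provided that $n(j)\to\infty$ slowly enough.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:char}.}

(i) $\Rightarrow$ (iii) By Proposition~\ref{prop:alg}(c), $G'$ contains $K_n^{V_n}$ for all large $n$. For such $n$ we have $U_n\in C^*(G')$, and the finite group $W'_n=\kappa_{n+1}(G')$ is contained in $G'$. Let $L=G'\times H$ and $L_n=W'_n\times H$, and define
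\[\beta_n(g,h)=(\kappa_{n+1}(g),h),\qquad\psi_n(w,h)=U_nwU_n^*\,h\in C^*(L).\]
The map $\psi_n$ is a homomorphism, since $H$ commutes with $C^*(G')$. The groups $L_n$ are $C^*$-stable by Lemma~\ref{lem:product}. Theorem~\ref{thm:b} shows that Lemma~\ref{lem:factor} applies.

(iii) $\Rightarrow$ (ii) Take $G'=G$.

(ii) $\Rightarrow$ (i) Compose an asymptotic homomorphism of $H$ with the projection $G\times H\to H$, approximate the result by homomorphisms, and restrict these to $H$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:a}.}
Theorem~\ref{thm:char} with $H=\{1\}$ shows that $G$ is $C^*$-stable. By Proposition~\ref{prop:alg}, $G$ is amenable and contains every finitely generated virtually abelian group. In particular it contains $\Z^2$, so it is not virtually free. There are continuum many strictly increasing sequences that satisfy \eqref{eq:growth}, and they give non-isomorphic groups by Proposition~\ref{prop:alg}(d). \qed

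\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}.}

(a) Start from $H=F_r$ and apply Theorem~\ref{thm:char} $k$ times.

(b) Weak semiprojectivity is a restatement of $C^*$-stability. Since $W_n$ is a retract of $G$, the group $K_0(C^*(W_n))$ is a direct summand of $K_0(C^*(G))$. Its rank is the number of conjugacy classes of $W_n$, which is unbounded. Hence $K_0(C^*(G))$ is not finitely generated, whereas separable semiprojective $C^*$-algebras have finitely generated $K$-theory \cite{Blackadar}.

(c) Up to isomorphism, only countably many finitely generated groups have solvable word problem. \qed

\medskip
We end with the lamplighter group. Here the obstruction comes from the presence of two fixed characters of the base group, the constant sequences in $\{0,1\}^\Z$.

\begin{proposition}\label{prop:lamp}
The group $\Lambda=\Z/2\wr\Z=\langle z,t\mid z^2,\ [z,t^{-k}zt^k],\ k\geq1\rangle$ is not $C^*$-stable.
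\end{proposition}

\begin{proof}
For $n\geq5$ consider the cyclic words
\begin{align*}
\omega_{11}&=0^{2n}\,1^{2n},&\omega_{12}&=0^{2n}\,1^{2n}\,01,\\
\omega_{21}&=0^{2n}\,10\,1^{2n},&\omega_{22}&=0^{2n}\,10\,1^{2n}\,01 .
\end{align*}
Let $\mathcal H$ have an orthonormal basis indexed by the positions in $\omega_{11}$ and $\omega_{22}$. Let $Z$ be the diagonal operator whose entry is $(-1)^\epsilon$ at a position with letter $\epsilon$. Let $S$ move each position to the next one. Mark the $n$-th letter of each of the four long runs, and let $R$ exchange the two marked zeros and the two marked ones. The two cycles of $S$ spell $\omega_{11}$ and $\omega_{22}$, while those of $RS$ spell $\omega_{12}$ and $\omega_{21}$. This gives two decompositions $\mathcal H=\mathcal H_{11}\oplus\mathcal H_{22}=\mathcal H_{12}\oplus\mathcal H_{21}$. Let $B_n$ be the algebra of continuous functions $f:[0,1]\to L(\mathcal H)$ such that $f(0)$ is block diagonal for the first decomposition and $f(1)$ for the second.

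Join $1$ to $R$ by a path of unitaries $R_x\in C^*(R)$, $0\leq x\leq1$. For $0\leq k<n$ the diagonal operator $S^{-k}ZS^k$ commutes with $R$, and so $(R_xS)^{-k}Z(R_xS)^k=S^{-k}ZS^k$. Thus the unitaries $Z$ and $(x\mapsto R_xS)$ of $B_n$ satisfy the relations of $\Lambda$ with $k<n$. As $n\to\infty$ they define an asymptotic homomorphism.

Suppose that it is approximated by homomorphisms $\pi_n:\Lambda\to U(B_n)$. A finite dimensional representation of $\Lambda$ has a multiplicity function on the dual $\{0,1\}^\Z$ of the base group. This function is finitely supported and shift invariant, and it is determined by the ranks of the projections attached to cylinder sets. These ranks are constant along $[0,1]$. Hence the multiplicity functions $\mu_{ij}$ of $\pi_n$ on the four blocks satisfy
\begin{equation}\label{eq:mu}
\mu_{11}+\mu_{22}=\mu_{12}+\mu_{21}.
\end{equation}
Projections at distance less than $1$ have the same rank. So for large $n$, a word of length $4$ occurs in some sequence in the support of $\mu_{ij}$ if and only if it occurs in $\omega_{ij}$. The support of $\mu_{11}$ therefore contains a periodic sequence in which $0011$ occurs, but $010$ and $101$ do not. The word $1100$ must then occur in it as well. But $0011$ does not occur in $\omega_{21}$, and $1100$ does not occur in $\omega_{12}$. This contradicts \eqref{eq:mu}.
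\end{proof}

\begin{remark}
Theorem~\ref{thm:a} settles the question for finitely generated groups. All but countably many of our examples are infinitely presented, and we have not produced a finitely presented one. We do not know whether a finitely presented $C^*$-stable group must be virtually free. In view of Corollary~\ref{cor}(b), one may also ask whether a finitely generated group with semiprojective $C^*$-algebra must be virtually free.
\end{remark}

\end{document}
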